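\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\C{\mathbb{C}}
\def\bV{\mathbb{V}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\fX{\mathfrak{X}}
\def\ep{\varepsilon}
\let\leq\leqslant \let\geq\geqslant
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Arakelov--Nevanlinna inequality for variations of Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the Second Main Theorem of Brotbek and Brunebarbe for log-smooth projective pairs $(X,D)$ with a complex polarized variation of Hodge structures on $X\setminus D$.

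The proof integrates one curvature inequality against one explicit test function. It uses neither Jensen's formula, nor the First Main Theorem, nor a logarithmic derivative lemma. The two facts it needs about the Hodge metric are derived from the definitions.

The same argument gives a smaller leading constant, and a form of the inequality that has no exceptional set.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and $D\subset X$ a normal crossing divisor. A variation of Hodge structures on $X\setminus D$ forces a holomorphic curve in $X$ either to meet $D$ often, or to have a complicated topology, or to grow slowly with respect to the Griffiths line bundle. Brotbek and Brunebarbe \cite{BB20} made this quantitative by proving a \emph{Second Main Theorem}. The purpose of this note is to give a simpler proof of their result.

Throughout, $B$ is a connected non-compact Riemann surface with a \emph{parabolic exhaustion function} $\sigma$. This means that $\sigma:B\to[0,+\infty)$ is continuous and proper, and that $\log\sigma$ is harmonic away from a compact set. We put $B(t)=\{\sigma<t\}$ and, for a measure $\mu$ on $B$,
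\[
T_\mu(r)=\int_1^r\mu(B(t))\,\frac{dt}{t},\qquad
\fX_{B,\sigma}(r)=\int_1^r\chi(B(t))\,\frac{dt}{t}.
\]
We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so the Chern form of a hermitian line bundle with local holomorphic frame $e$ is $c_1(L,h)=-dd^c\log|e|_h^2$. For a holomorphic map $f:B\to X$ with $f(B)\not\subset D$ we set
\[
T_{f,L}=T_{f^*c_1(L,h_0)},\qquad N^{[1]}_{f,D}=T_{[f^{-1}(D)]}.
\]
Here $[f^{-1}(D)]$ counts points without multiplicities, and $h_0$ is a smooth metric on $L$, whose choice affects $T_{f,L}$ by a bounded term. Given an ample line bundle $A$, we fix a metric on it with positive Chern form $\omega_A$ and write
\[
\cA_f(r)=\int_{B(r)}f^*\omega_A .
\]

\subsection{The Arakelov--Nevanlinna inequality}
Let $\bV$ be a variation of complex polarized Hodge structures of length $w$ on $X\setminus D$, whose local system $\cL$ has unipotent monodromies around $D$. Let $\bar\cF^p$ be the canonical extensions of its Hodge bundles, and let $\bar L_\bV=\bigotimes_p\det\bar\cF^p$. The definitions are recalled in Section~\ref{sec:Hodge}.

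\begin{theorem}[{Brotbek--Brunebarbe \cite[Theorem 1.1]{BB20}}]\label{thm:main}
Let $f:B\to X$ be holomorphic and non-constant, with $f(B)\not\subset D$, and let $A$ be an ample line bundle on $X$. There is a constant $C>0$ such that
\[
T_{f,\bar L_\bV}(r)\leq\frac{w^2\rk\cL}{4}\Big(N^{[1]}_{f,D}(r)-\fX_{B,\sigma}(r)\Big)+C\big(\log r+\log T_{f,A}(r)\big)
\]
for every $r\geq1$ outside a Borel set of finite Lebesgue measure.
\end{theorem}

We shall obtain it from a more precise statement. Denote the Hodge numbers by $r_0,\dots,r_w$ and set
\[
\kappa_\bV=\min_{c\in\mathbb R}\sum_{p}r_p\,(p-c)^2 .
\]
The choice $c=w/2$ shows that $\kappa_\bV\leq w^2\rk\cL/4$.

\begin{theorem}\label{thm:precise}
In the same situation, let $\kappa\geq\kappa_\bV$. There is a constant $C>0$ such that, for every sufficiently large $r$,
\[
T_{f,\bar L_\bV}(r)\leq\kappa\Big(N^{[1]}_{f,D}(r)-\fX_{B,\sigma}(r)\Big)+C\big(\log r+\log(2+\cA_f(r))\big).
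\]
\end{theorem}

\subsection{An example}
Take $X=\mathbb P^1$ and $D=\{0,1,-1,\infty\}$. The uniformization of $X\setminus D$ gives a rank two variation with unipotent monodromies and $\bar\cF^1=\cO(1)$. Its $w$-th symmetric power $\bV$ has $\kappa_\bV=w(w+1)(w+2)/12$ and $\deg\bar L_\bV=2\kappa_\bV$. For $f=\exp$ on $B=\C$, both $T_{f,\bar L_\bV}(r)$ and $\kappa_\bV N^{[1]}_{f,D}(r)$ equal $2\kappa_\bV r/\pi+O(\log r)$. The constant $\kappa_\bV$ is therefore optimal for these variations.

\subsection{A Second Main Theorem for hermitian line bundles}
The first ingredient involves no Hodge theory. Let $\kappa\geq0$, and let $\Omega$ be a smooth semipositive $(1,1)$-form on a complex manifold. We say that $\Omega$ \emph{satisfies $(\mathrm H_\kappa)$} if its pull-back $a\,dd^c|z|^2$ under any holomorphic map from an open subset of $\C$ satisfies
\begin{equation}\label{eq:H}
\kappa\,(\log a)_{z\bar z}\geq a\qquad\text{wherever }a>0 .
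\end{equation}
For $\kappa>0$ this is a negative upper bound on the holomorphic sectional curvature. For $\kappa=0$ it says that $\Omega=0$. We also fix a section $s_D$ of $\cO_X(D)$ defining $D$, and a smooth metric on $\cO_X(D)$ for which
\[
\ell:=-\log\|s_D\|^2\geq1 .
\]

\begin{theorem}\label{thm:SMT}
Let $L$ be a line bundle on $X$ with a smooth metric $h_0$. Suppose that $L|_{X\setminus D}$ has a smooth metric $h$ such that
\begin{enumerate}
\item[(a)] $c_1(L,h)$ is semipositive and satisfies $(\mathrm H_\kappa)$;
\item[(b)] $h\leq C\ell^m h_0$ for some constants $C,m>0$.
\end{enumerate}
Then for every holomorphic map $f:B\to X$ with $f(B)\not\subset D$ one has, as $r\to+\infty$,
\[
T_{f,L}(r)\leq\kappa\Big(N^{[1]}_{f,D}(r)-\fX_{B,\sigma}(r)\Big)+O\big(\log r+\log(2+\cA_f(r))\big).
\]
\end{theorem}

The argument of \cite{BB20} builds on Nadel \cite{Nad89}, Aihara--Noguchi \cite{AN91} and P\u aun--Sibony \cite{PS14}, and was extended to higher-dimensional sources by D\'erand \cite{Der24}. It goes through the characteristic function of the singular form $f^*c_1(L,h)$. That function is first bounded from above, by means of Ricci currents and a logarithmic derivative lemma. It is then compared with $T_{f,L}$, by means of Jensen's formula and the First Main Theorem.

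Here this intermediate function is never estimated. We add the logarithm of the density of $f^*c_1(L,h)$ to the logarithm of $h/h_0$, with weights chosen so that the singular form cancels from the Laplacian except for a positive multiple $\ep f^*c_1(L,h)$. We then integrate against a test function. The leftover multiple absorbs the boundary term pointwise, through the inequality $\log x\leq x$, and this finishes the proof.

Absorption of this kind is familiar from the test function method for semilinear elliptic inequalities \cite{MP01}. Estimates without exceptional set are classical for meromorphic functions, see for instance \cite{GG76}.

\subsection{The curvature and the growth of the Hodge metric}
The second ingredient is that the Hodge metric meets these hypotheses.

\begin{theorem}\label{thm:Hodge}
The Hodge metric on $\bar L_\bV|_{X\setminus D}$ satisfies \textup{(a)} for every $\kappa\geq\kappa_\bV$, and it satisfies \textup{(b)}.
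\end{theorem}

We claim no novelty for this statement, and prove it so that nothing is left to a reference. The curvature formula is due to Griffiths \cite{Gri70}. In \cite{BB20} the curvature bound comes from a chain of inequalities between the graded pieces of the Higgs field. We use instead one Cauchy--Schwarz inequality with the grading operator, as Fu and Xiao do in \cite[Lemma 2.2]{FX26}. Sharp bounds of this type were obtained by Li \cite{Li20} and by Biquard, Collier, Garc\'ia-Prada and Toledo \cite{BCGT21}.

Property (b), which is taken as known in \cite{BB20}, is a weak form of the norm estimates of \cite{Sch73,CKS86}. It follows from Ahlfors' lemma by integration along rays; compare \cite{SS22} and \cite[Lemma 2.3 and Proposition 2.4]{FX26}.

\subsection{Organization of the paper}
Section~\ref{sec:Nev} proves Theorem~\ref{thm:SMT}, Section~\ref{sec:Hodge} proves Theorem~\ref{thm:Hodge}, and Section~\ref{sec:proof} deduces Theorems~\ref{thm:precise} and~\ref{thm:main}. Beyond calculus, we rely only on the Poincar\'e--Hopf theorem and on basic properties of subharmonic functions.

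\section{Second Main Theorem for hermitian line bundles}\label{sec:Nev}

\subsection{Metric and curvature}
We need the following form of the Schwarz lemma.

\begin{lemma}[Ahlfors \cite{Ahl38}]\label{lem:Ahlfors}
If a smooth function $a\geq0$ satisfies \eqref{eq:H} on the disc $|z|<R$, then $a(0)\leq2\kappa/R^2$.
\end{lemma}

\begin{proof}
It suffices to treat every smaller disc, so we may assume that $a$ is bounded, and also that $a\not\equiv0$. Then $b=(R^2-|z|^2)^2a$ attains a positive maximum. At that point $(\log b)_{z\bar z}\leq0$, so
\[
a\leq\kappa(\log a)_{z\bar z}\leq\frac{2\kappa R^2}{(R^2-|z|^2)^2}.
\]
Hence $R^4a(0)\leq\max b\leq2\kappa R^2$.
\end{proof}

\subsection{Preliminaries on parabolic Riemann surfaces}
Put $\tau=\log\sigma$. For $t$ large, $\tau$ is harmonic on $\{\tau>t\}$. It is not constant on any component of this set, since such a component would be open and compact in $B$. The holomorphic $1$-form $\partial\tau$ therefore has isolated zeros there.

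Fix a regular value $s_0>0$ such that $\tau$ is harmonic near $\{\tau\geq s_0\}$. On $B'=\{\tau>s_0\}$, let $Z$ be the divisor of zeros of $\partial\tau$, and let
\[
\omega_0=d\tau\wedge d^c\tau=|\tau_z|^2\,dd^c|z|^2 .
\]
By Stokes' formula, the number $\varsigma=\int_{\{\tau=t\}}d^c\tau$ is the same for all regular values $t>s_0$. For a function $g$ of one real variable we thus have, on $B'$,
\begin{equation}\label{eq:radial}
dd^c\big(g(\tau)\big)=g''(\tau)\,\omega_0,\qquad
\int_{B'}g(\tau)\,\omega_0=\varsigma\int_{s_0}^\infty g(t)\,dt .
\end{equation}
The first identity holds for smooth $g$ and the second for measurable $g\geq0$.

The topology of $B$ enters through the following count, which is also the one used in \cite{PS14,BB20}.

\begin{lemma}\label{lem:Euler}
One has $T_{[Z]}(r)=-\fX_{B,\sigma}(r)+O(\log r)$.
\end{lemma}

\begin{proof}
Take the gradient of $\tau$ on $\{\tau\geq s_0\}$ for some conformal metric, and extend it to a vector field on $B$ with isolated zeros. In a coordinate the gradient is a positive multiple of $\overline{\tau_z}$, so its index at a point of $Z$ is minus the multiplicity of $Z$. It points outwards along the boundary of $B(t)$ for all regular values $t>e^{s_0}$ of $\sigma$. For these $t$, the Poincar\'e--Hopf theorem gives $\chi(B(t))=c-\deg Z|_{B(t)}$ with $c$ independent of $t$. Now integrate against $dt/t$.
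\end{proof}

\subsection{An inequality of currents}
We place ourselves under the hypotheses of Theorem~\ref{thm:SMT}, and write
\[
\Sigma=f^{-1}(D),\qquad \alpha=f^*c_1(L,h_0),\qquad \gamma=f^*\omega_A,\qquad \omega=f^*c_1(L,h).
\]
The last form is defined on $B\setminus\Sigma$. After multiplying $h_0$ by a constant, (b) says that $\psi:=\log(h/h_0)\leq m\log\ell$.

In a chart of $B\setminus\Sigma$, write $\omega=a\,dd^c|z|^2$. The function $\log a$ is continuous with values in $[-\infty,+\infty)$. By \eqref{eq:H} it is subharmonic where it is finite, hence everywhere. Since $B\setminus\Sigma$ is connected, either $\omega\equiv0$ or the zero set of $\omega$ has measure zero.

On $B'\setminus(\Sigma\cup Z)$ write $\omega=\lambda\,\omega_0$, so that locally $\lambda=a/|\tau_z|^2$. Set
\[
v=\log\lambda\quad\text{if }\omega\not\equiv0,\qquad v=0\quad\text{if }\omega\equiv0 .
\]
In both cases $\kappa\,dd^cv\geq\omega$ wherever $v$ is finite. For $0<\ep\leq1/2$ we define
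\[
u_\ep=\kappa v+\big((1-\ep)\psi-m\ep\,\ell\big)\circ f .
\]
Since $(1-\ep)\psi\leq m\log\ell\leq m\ep\ell+m\log(1/\ep)$, we have
\begin{equation}\label{eq:upper}
u_\ep\leq\kappa v+m\log(1/\ep).
\end{equation}

\begin{lemma}\label{lem:current}
Both $u_\ep$ and $\omega$ are locally integrable on $B'$. There is a constant $C_0$, independent of $\ep$, such that
\begin{equation}\label{eq:current}
dd^cu_\ep\geq\ep\,\omega+\alpha-C_0\,\ep\,\gamma-\kappa[\Sigma]-\kappa[Z]
\end{equation}
in the sense of currents on $B'$.
\end{lemma}

\begin{proof}
On $X\setminus D$ we have $dd^c\psi=c_1(L,h_0)-c_1(L,h)$, and $dd^c\ell$ is the restriction of a smooth form $\beta$ on $X$. Choose $C_0$ with $c_1(L,h_0)+m\beta\leq C_0\,\omega_A$. At the points of $B'\setminus(\Sigma\cup Z)$ where $v$ is finite,
\[
dd^cu_\ep\geq\omega+(1-\ep)(\alpha-\omega)-m\ep f^*\beta\geq\ep\,\omega+\alpha-C_0\,\ep\,\gamma .
\]

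Now let $p$ be any point of $B'$, let $z$ be a coordinate centered at $p$, and let $\nu$ be the multiplicity of $p$ in the divisor $\Sigma+Z$. If $p\notin\Sigma$, then $a$ is bounded near $p$. If $p\in\Sigma$, then Lemma~\ref{lem:Ahlfors} on the disc of center $z$ and radius $|z|$ gives $a(z)\leq2\kappa/|z|^2$ near $p$. In either case $v+\nu\log|z|^2$ is bounded above near $p$. By \eqref{eq:upper}, so is
\[
U=u_\ep+\kappa\nu\log|z|^2+M|z|^2 .
\]
Take the constant $M$ so large that $\mu=\ep\omega+\alpha-C_0\ep\gamma+M\,dd^c|z|^2$ is semipositive on a small punctured disc around $p$. On this punctured disc, $U$ is continuous with values in $[-\infty,+\infty)$. Where it is finite, it is smooth and satisfies $dd^cU\geq\mu\geq0$. So $U$ is subharmonic.

A subharmonic function on a punctured disc that is bounded above extends subharmonically to the disc \cite[Theorem 3.6.1]{Ran95}. Thus $U$ is locally integrable, and $dd^cU$ is a positive locally finite measure on the disc. This measure dominates $\mu$ on an open set of full Lebesgue measure, hence on the whole disc. In particular $\omega$ is locally integrable. Since $dd^c\log|z|^2$ is the Dirac mass at $p$, we obtain \eqref{eq:current}.
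\end{proof}

\subsection{Proof of Theorem~\ref{thm:SMT}}
Let $s=\log r\geq s_0+2$ and $0<\ep\leq1/2$. The constants implied by $O(\cdot)$ below depend neither on $r$ nor on $\ep$.

\smallskip
\emph{The test function.} By Fubini's theorem, $T_\mu(r)=\int_BW\mu$ with $W=(s-\max(\tau,0))_+$. We round off the corner of $W$ and cut it off on the compact set $K=\{\tau\leq s_0+1\}$. Fix once and for all a smooth function $\eta:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,s_0+\frac12]$ and to $1$ on $[s_0+1,+\infty)$. Put $y=s-\tau$ and
\[
G=\eta(\tau)\,\varphi(y),\qquad
\varphi(y)=\begin{cases}0&\text{if }y\leq0,\\ y^2/(4\ep)&\text{if }0\leq y\leq2\ep,\\ y-\ep&\text{if }y\geq2\ep.\end{cases}
\]
Then $G\geq0$ has compact support in $B'$, and
\begin{equation}\label{eq:WG}
0\leq W-G\leq s\,\mathbf 1_K+\ep\,\mathbf 1_{B(r)} .
\end{equation}
Moreover $G=g(\tau)$, where $g$ is of class $C^1$ with bounded and piecewise continuous second derivative. We apply \eqref{eq:current} to mollifications of $g$, and pass to the limit by dominated convergence. With \eqref{eq:radial}, this gives
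\begin{equation}\label{eq:tested}
\ep\int G\,\omega+\int G\,(\alpha-C_0\ep\gamma)-\kappa\int G\,([\Sigma]+[Z])\leq\int u_\ep\,g''(\tau)\,\omega_0 .
\end{equation}

\smallskip
\emph{The right-hand side.} The function $g''(\tau)$ vanishes outside two regions. The first is the fixed compact set $\{s_0+\frac12\leq\tau\leq s_0+1\}$. There $g''=O(s)$. The $L^1$ norm of $u_\ep$ on this set is bounded uniformly in $\ep$, because $u_\ep$ is an affine function of $\ep$ and is integrable for each $\ep$. So this region contributes $O(s)$.

The second region is the layer $S=\{0<y<2\ep\}$, where $g''=1/(2\ep)$ and $\ep G=y^2/4$. For every $0<x\leq1$ we have $v\leq x\lambda+\log(1/x)$. At each point of $S$ we choose $x=\ep y^2/(2\kappa+2)$. Then \eqref{eq:upper} yields
\[
\frac{u_\ep}{2\ep}\leq\ep\,G\lambda+\frac1{2\ep}\Big(\kappa\log\frac{2\kappa+2}{\ep y^2}+m\log\frac1\ep\Big).
\]
We integrate this against $\omega_0$, using \eqref{eq:radial}. The mean value of $\log(1/y)$ on $(0,2\ep)$ is $1+\log(1/(2\ep))$. Therefore
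\[
\int u_\ep\,g''(\tau)\,\omega_0\leq\ep\int G\,\omega+O\big(s+\log(1/\ep)\big).
\]
The term $\ep\int G\omega$ is finite by Lemma~\ref{lem:current}, so it cancels in \eqref{eq:tested}.

\smallskip
\emph{The left-hand side.} Since $G\leq W$, Lemma~\ref{lem:Euler} gives
\[
\int G\,([\Sigma]+[Z])\leq N^{[1]}_{f,D}(r)-\fX_{B,\sigma}(r)+O(s).
\]
The forms $\pm\alpha$ are bounded by a constant multiple of $\gamma$, and $G\leq s\,\mathbf 1_{B(r)}$. So \eqref{eq:WG} gives
\[
\int G\,(\alpha-C_0\ep\gamma)\geq T_{f,L}(r)-O\big(s+\ep s\,\cA_f(r)\big).
\]
Altogether,
\[
T_{f,L}(r)\leq\kappa\Big(N^{[1]}_{f,D}(r)-\fX_{B,\sigma}(r)\Big)+O\big(s+\ep s\,\cA_f(r)+\log(1/\ep)\big).
\]
The choice $\ep=1/(2+\cA_f(r))$ completes the proof.\qed

\section{The Hodge metric}\label{sec:Hodge}

\subsection{Variations of Hodge structures}
A variation of complex polarized Hodge structures consists of a local system $\cL$, a flat non-degenerate hermitian form $Q$ on it, and a decreasing filtration of $\cV=\cL\otimes\cO$ by holomorphic subbundles $\cF^p$. Two conditions are imposed.
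\begin{itemize}
\item The flat connection satisfies $\nabla\cF^p\subset\cF^{p-1}\otimes\Omega^1$.
\item The smooth bundles $\cE^p=\cF^p\cap(\cF^{p+1})^\perp$ form a $Q$-orthogonal decomposition of $\cV$, with $\cF^p=\bigoplus_{q\geq p}\cE^q$, and $(-1)^pQ$ is positive definite on $\cE^p$.
\end{itemize}
The orthogonal sum of the forms $(-1)^pQ|_{\cE^p}$ is the \emph{Hodge metric} $h$. We number the filtration so that $r_p=\rk\cE^p$ vanishes outside $[0,w]$.

The Griffiths line bundle is $L_\bV=\bigotimes_{p_0\leq p\leq w}\det\cF^p$, where the choice of $p_0\leq1$ will play no role. Identifying $\cE^p$ with $\cF^p/\cF^{p+1}$, we get a holomorphic isometry
\begin{equation}\label{eq:L}
L_\bV\simeq\bigotimes_{p}(\det\cE^p)^{\otimes(p-p_0+1)} .
\end{equation}

\subsection{Curvature}
Pull $\bV$ back to an open subset of $\C$. There $\nabla^{0,1}$ preserves $\cF^p$, and $\nabla^{1,0}$ maps $\cF^p$ to $\cF^{p-1}$. Since $Q$ is flat, taking orthogonals shows that $\nabla^{1,0}$ maps $\cE^p$ to $\cE^{p-1}\oplus\cE^p$, and that $\nabla^{0,1}$ maps $\cE^p$ to $\cE^p\oplus\cE^{p+1}$. Using again the flatness of $Q$, and the alternating signs in the definition of $h$, we find
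\begin{equation}\label{eq:nabla}
\nabla=\nabla^h+\theta\,dz+\theta^*d\bar z .
\end{equation}
Here $\nabla^h$ is the Chern connection of $\cE=\bigoplus\cE^p$, the endomorphism $\theta$ lowers degrees by one, and $\theta^*$ is its $h$-adjoint.

The components of degrees $-1$ and $0$ of the equation $\nabla^2=0$ say that $\theta$ is a holomorphic section of $\mathrm{End}(\cE)$, and that the curvature of $\nabla^h$ is
\[
H\,dz\wedge d\bar z,\qquad H=\theta^*\theta-\theta\theta^* .
\]
We equip endomorphisms with the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:curv}
The Chern form of $(L_\bV,h)$ pulls back to $a\,dd^c|z|^2$ with $a=|\theta|^2$. This function satisfies \eqref{eq:H} for every $\kappa\geq\kappa_\bV$.
\end{lemma}

\begin{proof}
Let $Y$ act on $\cE^p$ as multiplication by $p-c$, with $c$ chosen so that $|Y|^2=\kappa_\bV$. By \eqref{eq:L} and $\tr H=0$, the Chern form is $\tr(YH)\,dd^c|z|^2$. Since $\theta Y-Y\theta=\theta$,
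\[
\tr(YH)=\tr\big((\theta Y-Y\theta)\theta^*\big)=|\theta|^2=a .
\]
This proves the first assertion. By the Cauchy--Schwarz inequality it also gives $a^2\leq\kappa|H|^2$.

The curvature of $\mathrm{End}(\cE)$ acts as the commutator with $H$. As $\theta$ is holomorphic, wherever $a>0$ we have
\[
(\log a)_{z\bar z}
=\frac{|\theta|^2|\nabla^h_z\theta|^2-|\langle\nabla^h_z\theta,\theta\rangle|^2}{a^2}-\frac{\langle[H,\theta],\theta\rangle}{a}
\geq-\frac{\tr([H,\theta]\theta^*)}{a}=\frac{|H|^2}{a}.
\]
Hence $\kappa(\log a)_{z\bar z}\geq\kappa|H|^2/a\geq a$.
\end{proof}

\subsection{Growth near the boundary}
Near a point of $X$, choose coordinates identifying a neighborhood with the unit polydisc, in which $D=\{z_1\cdots z_k=0\}$. For $j\leq k$ write $z_j=e^{i\zeta_j}$, with $\zeta_j=x_j+iy_j$ in the upper half-plane.

By definition, the canonical extension $\bar\cV$ has the frame $\exp(\sum_j\zeta_jN_j)\,e$, where $e$ runs through a basis of multivalued flat sections. The $N_j$ are constant multiples of the logarithms of the local monodromies. They commute, and they are nilpotent because the monodromies are unipotent. The $\bar\cF^p$ are the subbundles of $\bar\cV$ extending the $\cF^p$. Their existence \cite{Sch73} is presupposed by the statement of Theorem~\ref{thm:main}, and we use nothing else about them.

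\begin{lemma}\label{lem:growth}
The Hodge metric on $\bar L_\bV$ satisfies condition \textup{(b)} of Theorem~\ref{thm:SMT}.
\end{lemma}

\begin{proof}
Let $e$ be a non-zero multivalued flat section. Vary one $\zeta_j$ in the upper half-plane, keeping the other coordinates fixed. Lemma~\ref{lem:curv}, together with Lemma~\ref{lem:Ahlfors} on the disc of center $\zeta_j$ and radius $y_j$, gives $|\theta|\leq\sqrt{2\kappa_\bV}/y_j$. By \eqref{eq:nabla}, the derivative of $e$ for the unitary connection $\nabla^h$ in the direction $\partial/\partial y_j$ is $-i(\theta-\theta^*)e$. Therefore
\[
\Big|\frac{\partial}{\partial y_j}\log|e|_h\Big|\leq2|\theta|\leq\frac{b}{y_j},\qquad b=2\sqrt{2\kappa_\bV}.
\]

Consider the region where $|x_j|\leq\pi$ and $y_j\geq1$ for $j\leq k$, and $|z_j|\leq1/2$ for $j>k$. It covers the complement of $D$ in a smaller polydisc. Its subset $y_1=\dots=y_k=1$ is compact. Starting from this subset and integrating in each $y_j$ in turn, we get $|e|_h\leq C(y_1\cdots y_k)^b$ on the whole region.

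The entries of $\exp(\sum_j\zeta_jN_j)$ are polynomials in the $\zeta_j$, and $|\zeta_j|=O(\ell)$ on this region. So near the given point, the Hodge norm of any local holomorphic section of $\bar\cV$ is bounded by a constant times a power of $\ell$. A local frame of $\bar L_\bV$ is a tensor product of exterior products of such sections, and thus obeys a bound of the same form. We conclude by the compactness of $X$.
\end{proof}

Lemmas~\ref{lem:curv} and~\ref{lem:growth} together prove Theorem~\ref{thm:Hodge}.

\section{Proof of the main theorem}\label{sec:proof}

Theorem~\ref{thm:precise} is Theorem~\ref{thm:SMT} applied to $\bar L_\bV$ with its Hodge metric, which is permitted by Theorem~\ref{thm:Hodge}.

To deduce Theorem~\ref{thm:main}, take $\kappa=w^2\rk\cL/4$. It remains to bound $\cA_f$, which we do by Borel's classical argument. Let $T=T_{f,A}$, computed with $\omega_A$. This function is locally absolutely continuous, with $T'(r)=\cA_f(r)/r$ almost everywhere. It tends to infinity because $f$ is not constant. Choose $r_1\geq2$ such that $T(r_1)\geq2$ and Theorem~\ref{thm:precise} holds for $r\geq r_1$. The Borel set
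\[
E=\{r\geq r_1\ ;\ \cA_f(r)>r\,T(r)^2\}
\]
has measure at most $\int_{r_1}^\infty T'/T^2\,dr=1/T(r_1)$. For $r\geq r_1$ outside $E$,
\[
\log(2+\cA_f(r))\leq\log\big(2r\,T(r)^2\big)\leq2\log r+2\log T(r).
\]
The inequality of Theorem~\ref{thm:main} therefore holds outside $[1,r_1]\cup E$.\qed

\begin{remark}
The exceptional set appears only in this last step. The case where the period map is constant along $f$ is included: it is the case $\omega\equiv0$ of Section~\ref{sec:Nev}.
\end{remark}

\end{document}
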